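\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\Sy}{\mathcal{S}}

\title{Sweeping arrangements of curves \\ in optimal time and linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm that sweeps topologically an arrangement of $n$ monotone arcs with $k$ crossings in $O(n\log n+k)$ time and $O(n)$ working space. The arcs are arbitrary, and two of them may cross any number of times. The algorithm rests on a general theorem: a process that repeatedly rewrites the earliest pair of adjacent letters of a word can be carried out in constant amortized time per step. We also sweep the dual arrangement of $n$ pairwise disjoint convex bodies in $O(n^2)$ time and $O(n)$ space using only their chirotope, which answers a question of Habert and Pocchiola.

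\medskip
\noindent
{\bf Keywords.} Topological sweep, arrangements of curves, segment intersection, priority queues, double pseudolines, pseudotriangulations, chirotopes, optimal algorithms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result of the paper}
A vertical line sweeps any arrangement of curves in linear space and logarithmic time per vertex. For arrangements of lines, Edelsbrunner and Guibas~\cite{EG} removed the logarithm by letting the sweeping line bend. Their method depends on the fact that two lines cross only once. We show that the logarithm can be removed for all curves.

\subsubsection{Arrangements of arcs.}
An {\it arc} is the graph of a continuous function on a compact interval. The {\it vertices} of a family of $n$ arcs are the $2n$ endpoints and the $k$ common points of the arcs. We assume general position: $k$ is finite, each common point is a crossing of exactly two arcs, and the vertices have distinct abscissae. The arcs are accessed through the three usual primitives of a plane sweep, each of unit cost:
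\begin{enumerate}
\item compare the abscissae of two vertices;
\item decide whether an endpoint lies above or below an arc that spans its abscissa;
\item return the first crossing, if any, of two given arcs to the right of a given vertex.
\end{enumerate}

\subsubsection{Topological sweeps.}
A {\it topological sweep} reports every vertex once, and reports the vertices of each arc from left to right. Meanwhile it maintains a list of arcs, the {\it cut}, which is initially empty. A left endpoint inserts its arc between the arcs that lie immediately below and above that endpoint. A crossing exchanges two arcs that are adjacent in the cut. A right endpoint deletes its arc. The output is a stream and does not count as working space.

\begin{theorem}\label{main}
An arrangement of $n$ arcs with $k$ crossings can be swept topologically by a deterministic algorithm in $O(n\log n+k)$ time and $O(n)$ working space. Within the same bounds, each vertex is reported together with the arcs that lie immediately above and below it.
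\end{theorem}

The time bound is optimal already for line segments~\cite{CE}. The theorem applies to circles and to algebraic curves of bounded degree once they are cut into monotone pieces. It brings to these arrangements the dynamic programs that keep a constant amount of data per edge of the cut, such as the computation of a longest monotone path.

\subsubsection{Local systems.}
The core of the proof uses no geometry. A {\it local system} consists of a set of {\it cells}, an initial word of cells, and two functions $\tau$ and $\rho$ on ordered pairs of cells. The {\it time} $\tau(x,y)$ belongs to a totally ordered set with a largest element $\infty$. When it is finite, the {\it replacement} $\rho(x,y)$ is a word of one to five cells. (The bound five plays no special role.)

A {\it site} of a word is a pair of adjacent cells. To {\it fire} a site of finite time is to consume its two cells and to put new cells, given by $\rho$, in their place. The {\it run} of a word repeatedly fires the site of least time, the leftmost one in case of a tie, until all times are infinite. The {\it true run} is the run of the initial word. The system is {\it regular} if no tie for the least finite time occurs in the true run and the times of its firings increase strictly.

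A sequence of firings of the true run is {\it legal} if it can be performed on the initial word, that is, if each firing finds its two cells present and adjacent. In the theorem below, cells have constant size, and evaluating $\tau$, evaluating $\rho$ and comparing two times have unit cost. The functions may be evaluated on pairs that never occur in the true run, and nothing is assumed about the values they take there.

\begin{example}\label{crossings}
Take arcs that span a vertical strip, sorted along its left side. A cell is an arc together with an abscissa, initially that of the left side. The time of a site is the abscissa of the first crossing of its two arcs in the strip to the right of both stored abscissae. The replacement exchanges the two arcs and stores that time in both cells. This system is regular, and its true run is the sweep by a vertical line.
\end{example}

\begin{example}\label{medial}
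Move the edges of a generic unbounded convex polygon inward at unit speed. A cell is a moving vertex, the time of a site is the moment when the edge between its two vertices vanishes, and the replacement is one new vertex. The true run traces the medial axis.
\end{example}

\begin{theorem}\label{local}
Consider a regular local system whose initial word has length $n$. For every $p$, the $p$ earliest firings of the true run (all of them if there are fewer) can be listed in a legal order by a deterministic algorithm in $O(n+p)$ time. Consequently a true run with $K$ firings can be listed in a legal order in $O(n+K)$ time and in working space proportional to the length of its longest word.
\end{theorem}

\subsubsection{Chirotopes.}
The tangents to a convex body of a topological plane form a closed curve in the M\"obius strip of lines. For $n$ pairwise disjoint bodies these curves form the {\it dual arrangement}, whose $2n(n-1)$ vertices are the bitangents. Habert and Pocchiola~\cite[Section 4]{HP} ask whether it can be swept efficiently in linear space when the bodies are known only through their {\it chirotope}. The chirotope gives the order of the vertices along each curve but does not compare vertices of different curves, so Theorem~\ref{main} does not apply. A separate argument gives the answer.

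\begin{theorem}\label{dual}
The dual arrangement of $n$ pairwise disjoint convex bodies of a topological plane, no three of which have a common tangent, can be swept topologically in $O(n^2)$ time and $O(n)$ space using only the chirotope.
\end{theorem}

\subsection{Previous work}
Three properties are at stake in Theorem~\ref{main}: optimal time, linear space, and the order of the crossings along the arcs. To our knowledge no earlier algorithm has all three, even for segments or for circles.

The sweep of Bentley and Ottmann~\cite{BO} gives the order and can be run in linear space, but it takes $O((n+k)\log n)$ time. Chazelle and Edelsbrunner~\cite{CE} construct an arrangement of segments, with the vertical neighbors of its vertices, in $O(n\log n+k)$ time and $O(n+k)$ space. The same time is achieved by the randomized constructions of Clarkson and Shor~\cite{CS} and Mulmuley~\cite{Mu}, and deterministically for curves by Amato, Goodrich and Ramos~\cite{AGR}; these also store the arrangement. Clarkson and Shor, with randomization, and Balaban~\cite{Ba}, without it, report the crossings in optimal time and linear space, but not in order along the arcs.

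Optimal sweeps in linear space were known for particular structures. They include arrangements of lines and pseudolines~\cite{EG}, their restrictions to a convex region~\cite{AGT}, and visibility complexes of disjoint convex bodies~\cite{PV,HP}. The analysis for lines is tied to the zone theorem, for which the general bounds on curves are superlinear~\cite{EGP}. Snoeyink and Hershberger~\cite{SH} and Biedl, Chambers, Kostitsyna and Rote~\cite{BCKR} study the existence and the shape of sweeping curves.

Two lower bounds delimit our results. Sorting the vertices of a pseudoline arrangement by abscissa requires $\Omega(n^2\log n)$ comparisons~\cite{SS}, so the sweep has to be topological. If only primitives of a more restricted kind are allowed, finding the crossings of arcs requires $\Omega(n\sqrt{k})$ operations~\cite{BS}.

The proof of Theorem~\ref{local} uses speculation and rollback, an idea due to Jefferson~\cite{Je} in parallel simulation. Nested regions, each of which does a bounded amount of work before returning control, appear in the planar shortest path algorithm of Henzinger, Klein, Rao and Subramanian~\cite{HKRS}. In Example~\ref{medial} the theorem recovers a linear bound that Aggarwal, Guibas, Saxe and Shor~\cite{AGSS} proved by geometric arguments.

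For Theorem~\ref{dual}, Habert and Pocchiola suggest applying the method of~\cite{EG} to the pseudolines dual to the pseudotriangles of a pseudotriangulation. They observe that this does not work directly, because these pseudolines have unbounded complexity. We follow their suggestion and add an amortization that removes the obstacle.

\subsection{Outline of our sweep algorithm}

\subsubsection{Simulation algorithm.}
We divide the word into blocks, and each block computes its next few firings as if it were alone. Part of this work is lost when a firing takes place at the border of a block. We place each border where it provably cannot be reached before many true firings have occurred nearby, so that the loss is a small fraction of the useful work. The blocks are the cells of a new regular local system, with far fewer firings. We iterate the construction until so few firings remain that a binary heap can handle them.

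\subsubsection{Arc sweep algorithm.}
The insertion of an arc at its left endpoint is not a local operation. We therefore keep the arcs in groups of logarithmic size, stored in a search tree. Theorem~\ref{local} is used inside the groups, and only $O(n+k/\log n)$ events concern the tree.

\subsubsection{Dual arrangement algorithm.}
We scan the horizons of Edelsbrunner and Guibas one piece of curve at a time. A pseudoline made of $m$ pieces spends $O(m)$ time on each piece that it examines, and it examines $O(n)$ pieces during the whole sweep.

\subsection{Organization of the paper}
Section~\ref{coarse} constructs the system of blocks and counts its firings. Section~\ref{algos} presents and analyzes the three algorithms. Section~\ref{open} lists some questions that remain.

\section{Coarsening of local systems}\label{coarse}
In this section $\Sy$ is a regular local system, and we count the evaluations of its functions $\tau$ and $\rho$ separately from other operations. We fix an integer $L\geq 100$ and put
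$$W=L^2,\qquad g=4W^2.$$

\subsection{Runs}
Let $X[s]$ be the word of the true run after all firings of time at most $s$. By regularity,
\begin{equation}\label{future}
\text{every site of $X[s]$ has time greater than $s$}\qquad (s<\infty).
\end{equation}

We stamp each new cell with the time of the firing that creates it, and the initial cells with $-\infty$. We then give time $\infty$ to every site whose time does not exceed both stamps. By~\eqref{future} this does not change the true run. Since every new site contains a new cell, the times are now nondecreasing along the run of {\it any} word. We assume this normalization for all the systems that we consider.

Two consecutive firings of a legal sequence can be exchanged unless the second consumes a cell created by the first; this uses the fact that replacements are nonempty. Hence deleting from a legal sequence all firings later than a given time leaves a legal sequence.

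\subsection{Blocks}
We shall divide words into factors. The points of division are called {\it seams}, and the two cells next to a seam are its {\it guards}. A {\it block} $B$ consists of
\begin{enumerate}
\item a stored word $w$, with marks that tell which of its two ends are seams;
\item a {\it plan}: the longest initial part of the run of $w$ that has at most $L$ firings and consumes no guard, stored with the cells that it creates;
\item an {\it alarm}: the site, if any, that the run of $w$ would fire after the plan.
\end{enumerate}
We write $B[s]$ for the word obtained from $w$ by the planned firings of time at most $s$. A block is {\it last} if its right end is not a seam. The length of its stored word is {\it admissible} if it is at most $8g$ and, unless the block is last, at least $g$.

To {\it chop} a word, repeat the following step as long as more than $6g$ cells remain. The cells of ranks $3g+1,\ldots,4g$ in the remainder form the {\it zone}. Divide the zone into $2W$ consecutive {\it windows} of $2W$ cells. For each window compute the least time of a site contained in it, and choose a window for which this value is largest. Put a seam at the middle of that window and detach the factor on its left. At the end, every factor is made into a block.

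Each detached factor has between $3g$ and $4g$ cells. The final factor has at most $6g$ cells, and more than $2g$ if any seam was created. A word of at most $17g$ cells gives at most five blocks, and a word of at most $9g$ cells gives at most two.

\begin{theorem}\label{quiet}
Suppose that a seam is created by chopping a factor of $X[s]$, and that the true run consumes one of its guards at time $t$. Then at least $W$ firings with times in $(s,t]$ consume a cell of its zone.
\end{theorem}
\begin{proof}
Let $u$ be the least time of a site of the chosen window. Suppose first that $t\geq u$. Each of the $2W$ windows contained a site of time at most $t$, so by~\eqref{future} each has lost a cell in $X[t]$. A firing consumes only two cells, which gives $W$ firings.

Suppose now that $t<u$. Up to time $t$, no firing consumes two cells of the chosen window. By induction its surviving cells form a factor, and a firing can consume only the first or the last of them. The guards have ranks $W$ and $W+1$ among the $2W$ cells, so $W$ firings are needed to consume one.
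\end{proof}

\subsection{The coarse system}
The cells of the {\it coarse system} $\Sy'$ are the blocks and a dummy block $\varnothing$, whose word is empty. Its initial word is obtained by chopping the initial word of $\Sy$ and appending $\varnothing$.

A site $BB'$ of $\Sy'$ has up to three {\it candidates}, which are sites of $\Sy$:
\begin{enumerate}
\item the pair of guards of the seam between $B$ and $B'$, if $B'\neq\varnothing$;
\item the alarm of $B$, unless it consumes the guard at the left end of $B$;
\item the alarm of $B'$, if it consumes the guard at the left end of $B'$.
\end{enumerate}
Thus, in a word of blocks, each pair of guards and each alarm is a candidate of exactly one site. The time $t$ of $BB'$ is the least time of a candidate, or $\infty$ if there is none. Let $e$ be the first candidate of time $t$. It is a site of $B[t]B'[t]$, because plans consume no guard and no planned firing is later than the alarm of its block. The replacement is of one of two kinds.

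\smallskip
{\it Renewal.} Suppose that $e$ consumes no guard, so that $e$ is the alarm of $B$ and the plan of $B$ has $L$ firings. Suppose also that firing $e$ in $B[t]$ gives a word of admissible length. Then $B$ is replaced by the block of this word, and $B'$ is copied unchanged.

{\it Repair.} In all other cases we fire $e$ in $B[t]B'[t]$ and chop the result. The seam between $B$ and $B'$ disappears, the outer seams are kept, and $\varnothing$ is kept if $B'=\varnothing$.
\smallskip

The {\it record} of a firing of $\Sy'$ lists the planned firings that it applies, followed by $e$. It has at most $2L+1$ entries. Performing them in order transforms the concatenation of the old stored words into the concatenation of the new ones.

A firing of $\Sy$ changes the length of a word by an amount between $-1$ and $3$. A repair of admissible blocks therefore chops at most $16g+6L+3\leq 17g$ cells, and at most $9g$ if $B'=\varnothing$. So its replacement has at most five cells. If neither block is last, it chops at least $2g-2L-1\geq 3g/2$ cells. Hence
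\begin{equation}\label{lengths}
\begin{gathered}
\text{a block made by chopping has at most $6g$ cells,}\\
\text{and at least $3g/2$ cells unless it is last.}
\end{gathered}
\end{equation}
In particular all blocks have admissible length. None of this assumes that the blocks come from the true run.

An evaluation of the time function of $\Sy'$ takes constant time plus at most one evaluation of $\tau$. An evaluation of its replacement function makes at most $5L+1\leq 6L$ evaluations of $\rho$. If each planned firing is found by scanning the whole block, it also makes $O(Lg)=O(L^5)$ evaluations of $\tau$ and other operations.

\begin{theorem}\label{faithful}
The system $\Sy'$ is regular. If $B_1\cdots B_q\varnothing$ is the word of its true run at time $s$, then
$$X[s]=B_1[s]\cdots B_q[s].$$
The true firings of $\Sy$ up to time $s$ are the entries of the records of the true firings of $\Sy'$ up to time $s$, together with the planned firings of the $B_i$ of time at most $s$.
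\end{theorem}
\begin{proof}
We use induction on the firings of $\Sy'$. Suppose that the identity holds initially, or just after a firing of $\Sy'$. Let $t$ be the least time of a site of $B_1\cdots B_q\varnothing$.

As long as the true run of $\Sy$ makes only planned firings, every site of its word is either a pair of guards or a site inside a block. The earliest site inside a block is the next firing of the run of that block, hence a planned firing or the alarm. All alarms and pairs of guards have time at least $t$. Therefore the true firings before time $t$ are exactly the remaining planned firings before time $t$, and the identity persists until $t$. If $t=\infty$, we are done.

Let $t<\infty$ and let $e$ be a candidate of time $t$. Until $e$ is destroyed or fired, the word contains a site of time at most $t$: either $e$ itself, or a planned firing of the block whose alarm is $e$. Planned firings do not destroy $e$. Suppose that some planned firing has time $t$. Then the true firing at time $t$ is a planned one, since there are no ties, and it leaves a site of time at most $t$. This contradicts~\eqref{future}.

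So no planned firing has time $t$, and every candidate of time $t$ is a site of the true word just before $t$. By regularity there is only one such candidate, and it is the true firing at time $t$. Thus exactly one site of $\Sy'$ has time $t$, and its firing produces blocks whose stored words are factors of $X[t]$. By~\eqref{future}, all new planned firings and all candidates now have times greater than $t$. The identity therefore holds at time $t$, and the next firing of $\Sy'$ is strictly later.
\end{proof}

\begin{theorem}\label{count}
Suppose that, up to time $s$, the true run of $\Sy$ has $K$ firings and its words have length at most $N$. Put $N'=N/L^4+2$. Then, up to time $s$:
\begin{enumerate}
\item the words of the true run of $\Sy'$ have length at most $N'$;
\item this run has at most $2K/L$ firings;
\item these firings and the construction of the initial word of $\Sy'$ evaluate $\rho$ once for each of the $K$ true firings of $\Sy$, and at most $22K/L+LN'$ more times.
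\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{faithful}, every block but the last covers at least $g-L\geq g/2$ cells of the true word. This proves (1). The record of a renewal contains $L+1$ true firings, so there are at most $K/L$ renewals. We claim that there are at most $11K/W$ repairs.

Consider first a repair caused by an inadmissible length. The block descends by renewals from a block made by chopping. By~\eqref{lengths}, the records of these renewals and of the repair contain at least $g/2$ firings. Hence there are at most $2K/g\leq K/W$ such repairs.

In any other repair, $e$ consumes a guard of the seam that disappears. Say that a true firing is {\it near} an existing seam if it consumes one of the $2g$ nearest cells on either side of it. When the seam is created, its zone lies among the $g$ nearest cells on each side. A cell is pushed away from the seam only by a firing between the two, and then by at most three places. So, until $W$ near firings have occurred, the surviving cells of the zone stay among the $g+3W\leq 2g$ nearest cells, and every firing that consumes one of them is near. By Theorem~\ref{quiet}, at least $W$ near firings occur during the life of the seam. Seams are at least $g/2$ cells apart, so a firing is near at most ten of them. Hence there are at most $10K/W$ such repairs, which proves the claim.

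Statement (2) follows, since $K/L+11K/L^2\leq 2K/L$. For (3), every evaluation of $\rho$ computes either the firing $e$ of a renewal or repair, or a planned firing. By Theorem~\ref{faithful}, those that end up in a record, or that lie in a current plan with time at most $s$, are the $K$ true firings. The others are planned firings discarded by a repair, at most $2L$ per repair, and later firings of the current plans, at most $L$ per block.
\end{proof}

\section{Our algorithms and their complexity analysis}\label{algos}

\subsection{Simulation algorithm}
We prove Theorem~\ref{local}. Put $m=n+p$ and
$$L_j=100^{j+1},\qquad P_j=L_0L_1\cdots L_{j-1}=100^{j(j+1)/2}.$$
Let $\Sy_0$ be the given system, and let $\Sy_{j+1}$ be the coarse system of $\Sy_j$ with parameter $L_j$. All these systems are regular by Theorem~\ref{faithful}. We write $\tau_j$ and $\rho_j$ for the functions of $\Sy_j$.

Let $J$ be the least integer such that $P_J\geq 2^J\log_2 m$. Then $J=O(1+\sqrt{\log\log m})$ and $P_J=O(\log^2 m)$, so that $3^JP_J^4=O(m)$. Blocks and records refer to their constituents by pointers and are never modified. Thus copying a block or discarding part of a plan costs constant time.

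\subsubsection{Description.}
To {\it expand} a firing of $\Sy_j$ is to list it if $j=0$, and otherwise to expand the entries of its record in order. This lists at most $3^jP_j$ firings of $\Sy_0$. The algorithm has three steps.
\begin{enumerate}
\item Construct the initial words of $\Sy_1,\ldots,\Sy_J$. Perform the true run of $\Sy_J$, keeping its sites in a binary heap, and expand each firing. Stop when at least $p$ firings have been listed, and let $s$ be the current time. If the run ends first, let $s=\infty$.
\item For $j=J-1,\ldots,0$, go through the blocks of the true word of $\Sy_{j+1}$ at time $s$, and apply and expand their planned firings of time at most $s$. This gives the true word of $\Sy_j$ at time $s$.
\item Find the $p$ earliest listed firings by linear time selection~\cite{BF}, and delete the others from the list.
\end{enumerate}

By Theorem~\ref{faithful}, the first two steps list each true firing of $\Sy_0$ of time at most $s$ exactly once. The list is legal. Indeed, {\it flatten} a word of blocks by replacing each block, recursively, by its stored word. The initial words all flatten to the initial word of $\Sy_0$, and a firing of $\Sy_j$ changes the flattened word exactly as its expansion does. The third step preserves legality, as observed in Section~\ref{coarse}.

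\subsubsection{Number of firings.}
Let $K_j$ be the number of true firings of $\Sy_j$ up to time $s$, and put $K=K_0$. The words of $\Sy_0$ have length at most $N=n+3K$ up to that time. By Theorem~\ref{count} and induction,
\begin{equation}\label{sizes}
K_j\leq 2^jK/P_j,
\end{equation}
and the words of $\Sy_j$ have length at most $N_j=N/P_j^4+3$.

The first step lists fewer than $p+3^JP_J$ firings. The second lists at most
$$\sum_{j<J}N_{j+1}L_j\,3^jP_j\;\leq\; N/10+O(3^JP_J).$$
Hence $K\leq 3K/10+O(m)$. It follows that $K=O(m)$, $N=O(m)$, and $N_j=O(m/P_j^4)$ for all $j\leq J$.

\subsubsection{Running time.}
Let $K_j+w_j$ be the total number of evaluations of $\rho_j$ made by the algorithm. Then $w_J=0$. Among the evaluations of $\rho_{j+1}$, there are $K_{j+1}$ that compute the true firings of $\Sy_{j+1}$ up to time $s$. Theorem~\ref{count}(3) accounts for the evaluations of $\rho_j$ made by these and by the construction of the initial word. Each of the other $w_{j+1}$ evaluations of $\rho_{j+1}$ makes at most $6L_j$ evaluations of $\rho_j$. Therefore
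$$w_j\leq 22K_j/L_j+L_jN_{j+1}+6L_jw_{j+1}.$$
Multiplying by $P_j$, unrolling, and using~\eqref{sizes}, we get
$$P_jw_j\leq\sum_{i=j}^{J-1}6^{i}\left(\frac{22\cdot 2^iK}{L_i}+P_{i+1}N_{i+1}\right)
=O(m)\sum_{i\geq 0}\left(\frac{12^i}{100^{i+1}}+\frac{6^i}{P_{i+1}^3}\right)=O(m).$$
So $\rho_j$ is evaluated $O(2^jm/P_j)$ times. In particular $\rho_0$ is evaluated $O(m)$ times.

An evaluation of $\tau_j$ takes $O(j+1)$ time. Apart from its calls to $\rho_j$, an evaluation of $\rho_{j+1}$ thus takes $O((j+1)L_j^5)$ time. The same bound holds for the construction of each of the at most $N_{j+1}$ initial blocks. The total is
$$O(m)\sum_{j\geq 0}\frac{(j+1)\,2^{j}L_j^5}{P_{j+1}}=O(m),$$
because the numerators grow like $c^j$ for a constant $c$, whereas $P_{j+1}=100^{(j+1)(j+2)/2}$.

The heap is built in $O(m)$ time and costs $O(\log m)$ per firing of $\Sy_J$. By the choice of $J$, this is $O(m)$ in all. The expansions, the second step and the selection take $O(m+\sum_j(K_j+N_j))=O(m)$ time. This proves the first assertion of Theorem~\ref{local}.

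For the second assertion, apply the first repeatedly with $p$ equal to the current length of the word. After each round, update the word and release all other memory. A round uses $O(p)$ time, hence $O(p)$ space. Every round but the last performs $p$ firings, and the last costs $O(n+K)$. \qed

\subsection{Arc sweep algorithm}
We prove Theorem~\ref{main}. Put $b=\max(3,\lceil\log_2 n\rceil)$. An arc is {\it active} at the abscissae between its endpoints.

\subsubsection{Probing and advancing.}
Let $U$ be a list of $O(b)$ arcs, sorted vertically at an abscissa $s$. Its $i$-th {\it gap} lies between its $i$-th and $(i+1)$-th arcs, whichever arcs occupy these positions. A crossing {\it touches} a gap if one of its two arcs is adjacent to that gap. A crossing touches at most three gaps.

Consider the crossings between arcs of $U$ that lie to the right of $s$ and to the left of all right endpoints of $U$. To {\it probe} $U$ is to list the first $b$ of them, or all of them if there are fewer, in a legal order. By Example~\ref{crossings} and Theorem~\ref{local}, this takes $O(b)$ time.

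By replaying the list in an array we find the gap at which each crossing occurs. We also find, for each position, the successive arcs that occupy it. These come sorted by abscissa, because each crossing at that position consumes the cell left by the previous one. Merging the crossings at gap $i$ with the sequences of positions $i-1$ and $i+2$ gives their vertical neighbors in $U$. All this takes $O(b)$ time.

Let $t$ be an abscissa such that no arc of $U$ ends before $t$. To {\it advance} $U$ to $t$, we probe it, report the listed crossings that lie to the left of $t$, and update its order. We repeat as long as $b$ crossings were reported. This takes $O(b)$ space, and $O(b)$ time plus constant time per reported crossing.

\subsubsection{Groups and deadlines.}
The active arcs are partitioned into {\it groups} of vertically consecutive arcs. Each group has at most $8b$ arcs, and at least $b$ unless it is the only group. A group stores its order at the abscissa to which it was last advanced, and the cut is the concatenation of these orders. The groups are kept in a balanced search tree, each represented by any one of its arcs. The border between two consecutive groups is again called a {\it seam}.

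Each seam has a {\it deadline}, which is computed when the seam is created and whenever one of its two groups $G,G'$ is replaced. To compute it, advance both groups to the current abscissa and probe $G\cup G'$. The deadline is the leftmost listed crossing that touches the seam. If there is none, it is the rightmost listed crossing when $b$ crossings are listed, and $\infty$ otherwise.

The {\it events} are the endpoints and the deadlines. They are processed from left to right with a binary heap. At an event $v$ we do the following.
\begin{enumerate}
\item Choose a group $G$. If $v$ is a crossing or a right endpoint, $G$ contains an arc through $v$. If $v$ is a left endpoint, $G$ is the highest group whose representative lies below $v$, or the lowest group if there is none.
\item Advance $G$ and its at most two neighboring groups to $v$, and concatenate them. Perform the exchange, insertion or deletion at $v$, and report $v$ with its vertical neighbors. The resulting list has at most $25b$ arcs.
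\item As long as the list has more than $8b$ arcs, call it $U$ and probe it. Among its gaps of ranks $2b,\ldots,5b$, choose one that no listed crossing touches; there are $3b+1$ gaps and at most $3b$ are touched. Put a seam there and detach the arcs below it as a group. What finally remains is a group.
\item Compute the deadlines of the new seams and of the two seams that bound the list.
\end{enumerate}
If there is no group, a new arc forms one; an empty group is discarded. The bounds on the sizes of the groups are clearly preserved. An event costs $O(b+\log n)=O(b)$ time, plus constant time per reported crossing. The working space is $O(n)$.

\subsubsection{Correctness.}
We claim that every crossing that touches a seam is an event. Otherwise consider the first one that is not. Until then arcs have changed groups only at events, so its two arcs belong to the two groups of the seam. These groups have not been replaced since the deadline was computed, and none of their arcs has ended. So the crossing was either listed by that probe or lies to the right of $b$ listed crossings. In both cases the deadline is not later than the crossing. The deadline cannot be earlier, since processing it would have removed the seam. This is a contradiction.

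It follows that the groups remain vertically consecutive. A crossing that is not an event lies inside a group, together with its vertical neighbors, and is reported when that group is next advanced. The vertical neighbors of an event lie in the list formed in step (2). Every group is advanced before one of its arcs ends, so all vertices are reported, and they form a topological sweep.

\subsubsection{Number of events.}
It remains to show that there are $O(n+k/b)$ events. Consider first a deadline that does not touch its seam. Since it was computed, $b$ crossings have occurred in the two groups of that seam. A crossing is counted in this way at most twice, once for each seam of its group. So there are at most $2k/b$ such events.

Now consider a seam $\gamma$, created at abscissa $s$ from a list $U$, and removed at abscissa $t$ by a crossing $v$ that touches it. The list $U$ has at most $25b$ arcs, with at least $2b$ on each side of $\gamma$. No arc changes side between $s$ and $t$. Call a vertex {\it near} $\gamma$ if one of its arcs is separated from $\gamma$ by fewer than $26b$ active arcs, just before or just after the vertex. We claim that the interval $(s,t]$ contains a near endpoint or at least $b$ near crossings.

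Suppose not. By induction, each arc of $U$ remains separated from $\gamma$ by fewer than $26b$ arcs. Thus no arc of $U$ ends, and all crossings that involve an arc of $U$ are near, so there are fewer than $b$ of them. Let $a$ be an arc not in $U$. At abscissa $s$, or at its left endpoint if that comes later, all arcs of $U$ on its side lie between $a$ and $\gamma$. Since $a$ crosses fewer than $b$ of them, it stays separated from $\gamma$ by more than $b$ arcs. Hence both arcs of $v$ belong to $U$. Then $v$ was listed by the probe of $U$, and it touches the chosen gap. This contradicts step (3) and proves the claim.

Groups have at least $b$ arcs, so each vertex is near $O(1)$ existing seams. Hence $O(n+k/b)$ seams are removed in this way. The total time is $O((n+k/b)b+k)=O(n\log n+k)$. \qed

\subsection{Dual arrangement algorithm}
We prove Theorem~\ref{dual}. As in~\cite{PP}, the dual arrangement is drawn with monotone curves in the quotient of $\mathbb{R}^2$ by the shift $\nu(x,y)=(x+1,-y)$. Its lift is a periodic diagram of $2n$ wires, whose upper and lower envelopes form the {\it first level}. To sweep the arrangement is to open the strip along a cut and to sweep the resulting wiring diagram. Abscissae are used only in the analysis.

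We use two facts from the paper of Habert and Pocchiola.
\begin{enumerate}
\item[(A)] The chirotope gives in constant time the circular order of any three vertices on a curve, and the side from which one curve crosses another at a given vertex~\cite[Section 3 and Appendix A]{HP}.
\item[(B)] In $O(n\log n)$ time and linear space one can find the vertices of the first level and extend them to a set of $3n-3$ {\it marked} vertices, the bitangents of a pseudotriangulation~\cite[Theorem 1.1]{HP}. If the curves are made to touch instead of cross at the marked vertices, the arrangement splits into its first level and $r=2n-2$ pseudolines. Any two of these cross exactly once per period; see~\cite{PP} and~\cite[Appendix B]{HP}.
\end{enumerate}

Call the union of the $r$ pseudolines the {\it kernel}. In the lift it has $r$ {\it levels}, numbered from bottom to top, and each level is a monotone path. The two ends of an edge of the first level lie both on the top level or both on the bottom level of the kernel. A sweep of the kernel is therefore a sweep of the whole arrangement.

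\subsubsection{The initial cut.}
Let $u$ be a marked vertex on the upper envelope. Let $F$ be the set of vertices reachable from $u$ by a monotone path in the kernel. Let $D$ be the path from $u$ that leaves every vertex by the lowest edge of the kernel. Every monotone path from $u$ stays weakly above $D$. So the vertices of $F$ on level $i$ are those from $u_i$ onward, where $u_i$ is the first vertex of $D$ on that level.

The edges that enter the $u_i$ along their levels thus form a cut. The pseudoline through $u$ also passes through $\nu(u)$, so $\nu(F)\subseteq F$. Hence $F\setminus\nu(F)$ contains exactly one lift of each vertex, and we can open the strip along this cut.

The path $D$ reaches the bottom level within one period, because the pseudoline through $u$ does. In that period it meets $O(n)$ marked vertices and goes down one level $r-1$ times. Any other vertex of $D$ is a crossing, at which $D$ arrives by the lower edge along a pseudoline $a$ and leaves along a pseudoline $a'$. For the rest of the period, $D$ stays weakly below $a'$ and $a'$ stays below $a$, so $D$ never follows $a$ again. There are thus at most $r$ such vertices. By (A), each step of $D$ can be found in $O(n)$ time by trying all curves. The cut is therefore computed in $O(n^2)$ time.

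\subsubsection{Horizons.}
Number the pseudolines from bottom to top along the initial cut. In the opened strip any two cross exactly once, and the one with the larger number goes down. The marked vertices divide the pseudoline $\ell$ into $m_\ell$ {\it pieces}, each contained in one dual curve, and $\sum_\ell m_\ell=O(n)$. We obtain the pieces in $O(n\log n)$ time by sorting the marked vertices along each curve.

Two dual curves have four common vertices. By (A), we can therefore find in constant time the crossing of two pieces, if there is one. We can also compare two vertices along a pseudoline in constant time.

For the current cut, let $h(\ell)$ be the first crossing of $\ell$ beyond the cut with a pseudoline that is below $\ell$ in the cut, if there is one. Define $h^+(\ell)$ in the same way with the pseudolines above. These are the horizons of~\cite{EG}. The next vertex of $\ell$ is the earliest of $h(\ell)$, $h^+(\ell)$ and the end of its current piece. A vertex is {\it ready} if it is the next vertex of every pseudoline through it. The leftmost unswept vertex is always ready. We keep the ready vertices in a list and sweep them in any order. Apart from the maintenance of $h$ and $h^+$, this takes constant time per vertex. By symmetry it suffices to treat $h$.

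Sweeping a marked vertex changes no value of $h$. Sweeping a crossing changes only $h(\ell)$, where $\ell$ is the pseudoline that goes down, and this crossing is the old $h(\ell)$. The new $h(\ell)$ lies on the upper envelope $E$ of the pseudolines that are below $\ell$ in the new cut.

The envelope $E$ starts on the pseudoline $j$ just below $\ell$ and follows it until $h(j)$. There it passes to a pseudoline $j'$, which it follows until $h(j')$, and so on. Indeed, when $j'$ reaches $E$, it has crossed all the pseudolines that lie between it and $\ell$ in the cut, and these stay below it afterwards. It has not yet crossed, beyond the cut, any pseudoline below it.

We compute $h(\ell)$ by a {\it scan} of $E$. The scan goes along $E$ from the cut, one piece or part of a piece at a time, and tests each against all $m_\ell$ pieces of $\ell$. It stops at the first crossing. The initial values of $h$ are computed by scans as well, from bottom to top.

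\subsubsection{Amortization.}
Fix $\ell$. It makes at most $r$ scans. A scan that finds no crossing is its last one. If a scan finds a crossing, every vertex that it passes is joined to that crossing by a monotone path along $E$. Such a vertex is therefore swept before the next scan of $\ell$. Hence $\ell$ never passes the same vertex twice, and in particular it passes $O(n)$ ends of pieces in all.

At any other vertex passed by $\ell$, the envelope goes from a pseudoline $j$ to a pseudoline $j'<j$. There are three cases, and each occurs at most $r$ times.
\begin{enumerate}
\item $\ell<j'<j$. Then $j'$ has already crossed $\ell$ and stays below it, and from now on $j$ stays below $j'$. So $j$ never appears again in a scan of $\ell$.
\item $j'<\ell<j$. The numbers decrease along $E$, so this happens at most once per scan.
\item $j'<j<\ell$. This happens at most once for each $j'$. Suppose that it happens at a vertex $v$ and, in a later scan, at a crossing $v_2$ of $j'$ with some $j_2$, where $j'<j_2<\ell$. In the later scan $j_2$ is below $\ell$, so it has not yet crossed $\ell$, and it was below $\ell$ in the earlier scan too. Just after $v$, the pseudoline $j'$ is on the envelope, hence above $j_2$. So $j'$ and $j_2$ have crossed at or before $v$. But $v_2$ comes after $v$ on $j'$, a contradiction.
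\end{enumerate}
Thus $\ell$ examines $O(n)$ pieces or parts of pieces during the whole sweep, at a cost of $O(m_\ell)$ each. The total time is $O(n\sum_\ell m_\ell)=O(n^2)$. We store only the pieces, the cut, the horizons and the ready vertices, which take $O(n)$ space. \qed

\section{Conclusion and open problems}\label{open}
Every arrangement of monotone arcs can be swept in optimal time and linear space. The reason is that the order of the events of a one-dimensional local process can be resolved, as far as causality requires, in constant amortized time. When only a chirotope is available, an optimal sweep in linear space still exists for the dual arrangements of disjoint convex bodies.

The constants in Theorem~\ref{local} are very large, and we make no claim of practical efficiency. Is there a simple algorithm with the same bounds? Can curves that cross pairwise a bounded number of times be swept in quadratic time and linear space using only the order of the crossings along each curve? Our first method needs to compare abscissae, and our second needs a decomposition into pseudolines with few contact points. Finally, does Theorem~\ref{local} extend from words to planar maps that evolve by local moves, such as kinetic triangulations?

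\end{document}
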